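\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\axiom}[2]{\par\medskip\noindent\textbf{#1.} \textit{#2}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{Monotone Stationary Preferences without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize all continuous preferences over uncertain consumption plans that are monotone and stationary. Outcomes lie in any compact connected metrizable space. We do not assume lotteries, time separability, dynamic consistency, or strict monotonicity. Exactly three cases occur: exponential discounting with a translation invariant certainty equivalent; Uzawa discounting with a translation invariant and positively homogeneous certainty equivalent; and any other Koopmans utility with a quantile. Translation invariance thus holds in every case. Adding dynamic consistency gives a recursive representation, and generalized rectangularity then determines the ex-ante certainty equivalent. We also treat learning, and we show that connectedness cannot be omitted.
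\end{abstract}

\section{Introduction}

A model of saving, investment, or policy under ambiguity has two parts. One describes how consumption is traded off across dates, and the other describes how uncertainty is evaluated. Applied work usually chooses the two parts separately. Basic principles of choice tie them together, however, and a modeler needs to know which combinations they allow.

We study two such principles. Monotonicity says that a plan which delivers a better consumption stream in every state is better. Stationarity says that the ranking of two plans is preserved when both are postponed behind a common first outcome. \citet[Theorem 1]{mps} combine these principles with dynamic consistency, time separability, and an independence axiom for lotteries. They obtain an ex-ante and a recursive representation,
$$
V(h)=I_0\Big(\sum_{t\geq0}\beta^tu(h_t)\Big)=u(h_0)+\beta I_{+1}(V\circ h^1).
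$$
They show that both certainty equivalents are translation invariant, and that the two are linked by an equation they call generalized rectangularity.

Our main result removes all three additional axioms. Theorem \ref{main} shows that a continuous, nontrivial preference is monotone and stationary exactly when it is represented by $I_0(U(h))$, where $U$ is a recursive utility over deterministic streams, $I_0$ satisfies a shift condition, and one of three cases holds. If $U$ discounts exponentially, $I_0$ is translation invariant. If $U$ is a discounted sum whose discount factor varies with consumption, $I_0$ is also positively homogeneous. If $U$ cannot be put in either form, $I_0$ is a quantile, such as the worst case. The more general the time preference, the fewer the ambiguity attitudes compatible with it.

Theorem \ref{rec} adds dynamic consistency. The same three cases then describe the one-step-ahead certainty equivalent $I_{+1}$. Conversely, every $I_{+1}$ of the appropriate kind generates exactly one preference, whose ex-ante certainty equivalent can be found by solving generalized rectangularity.

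We draw two consequences. Time separability is redundant in the theorem of \citet{mps}, and their conclusion of constant absolute ambiguity aversion does not need dynamic consistency. Moreover, even without lotteries, a decision maker who ever cares about when uncertainty is resolved must discount exponentially.

Finally, we examine two of the remaining assumptions. Proposition \ref{learn} allows arbitrary learning, with strict dynamic consistency in place of stationarity. Proposition \ref{pisot} allows disconnected outcome spaces. For discounted utilities whose range is an interval, it determines exactly when translation invariance is forced. With two outcomes and $\beta>1/2$, it is forced if and only if $1/\beta$ is not a Pisot number.

\medskip
\noindent\textbf{Related literature}. Recursive utility over deterministic streams goes back to \citet{koopmans}, and consumption-dependent discounting to \citet{uzawa} and \citet{epstein}. The environment is the one used by \citet{esiid} and \citet{strz}. Rectangularity is due to \citet{esrec}.

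Apart from \citet{mps}, the closest work is \citet[Proposition 4]{bkl17}, who already dispense with lotteries and separability. They take consumption in a real interval, with more preferred to less, and assume a recursive preference with a strictly increasing certainty equivalent. Under these assumptions they obtain the first two cases of Theorem \ref{rec}. The idea of turning monotonicity into commutation equations for the certainty equivalent is theirs, and they solve the equations through Lundberg's theory of distributivity. Theorem \ref{main} needs no recursivity, no strictness, and no order on outcomes, and we solve the equations by a different method. Under another notion of stationarity, \citet{kochov} and \citet{bkl19} derive ex-ante representations with constant and endogenous discounting, respectively. In our environment, our argument covers that notion as well.

The link between quantiles and invariance under monotone transformations is well known \citep{chambers}, and \citet{dcg} study recursive quantile preferences. Our point is that quantiles are the only exception to discounting. The main external tool is a theorem of \citet{narens} on groups of homeomorphisms of the line.

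\section{Notation and framework}

A real functional $I$ on a set of real functions is a \textit{certainty equivalent} if it is monotone and $I(k)=k$ for each constant $k$ in its domain. On a vector space containing the constants, $I$ is \textit{translation invariant} if $I(\xi+k)=I(\xi)+k$ for $k\in\R$, and \textit{positively homogeneous} if $I(\lambda\xi)=\lambda I(\xi)$ for $\lambda>0$. A translation invariant certainty equivalent is $1$-Lipschitz in the supnorm.

Let $C(Y)$ be the space of continuous functions on a compact space $Y$. We call $I:C(Y)\to\R$ a \textit{quantile} if
$$
I(\xi)=\sup_{A\in\mathcal W}\min_{y\in A}\xi(y),
$$
where $\mathcal W$ is a family of clopen sets that contains $Y$, omits $\emptyset$, and contains every clopen superset of each of its members. A quantile is a certainty equivalent that commutes with continuous increasing transformations. In particular, it is translation invariant and positively homogeneous. The interior of an interval $J$ is denoted by $J^\circ$.

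\subsection{Framework}

Shocks lie in a finite set $S$ with at least two elements. Let $\Omega=S^\infty$, let $\G_t$ be the algebra generated by the first $t$ shocks, and let $\pi(s_1,s_2,\ldots)=(s_2,s_3,\ldots)$. A function on $\Omega$ is \textit{simple} if it is $\G_t$-measurable for some $t$. Simple functions are dense in $C(\Omega)$. For $\xi\in\R^S$, put $\hat\xi(s_1,s_2,\ldots)=\xi(s_1)$.

Except in Section \ref{sec:disc}, the outcome space $X$ is compact, connected, and metrizable. It may be a set of commodity bundles or, as in \citet{mps}, the set of lotteries over a compact metrizable space. A \textit{plan} is a sequence $h=(h_t)_{t\geq0}$ of $\G_t$-measurable maps $h_t:\Omega\to X$. The set $\HH$ of plans is compact and metrizable in the product topology. It contains the set $\DD$ of deterministic streams, and $h(\omega)\in\DD$ for each $\omega$.

Concatenation and continuation are defined by
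$$
(x,h)(\omega)=(x,h(\pi\omega)),\qquad h^{s,1}_t(\omega)=h_{t+1}(s,\omega).
$$
Thus $(x,h)^{s,1}=h$. The plan $h$ conditional on the first shock being $s$ is $h^s=(h_0,h^{s,1})$. We write $V\circ h^1$ for $s\mapsto V(h^{s,1})$.

\subsection{Preferences}

We use six of the eight axioms of \citet{mps}. The first three are regularity conditions on a binary relation $\succsim$ on $\HH$.

\axiom{Weak order (WO)}{The relation $\succsim$ is transitive and complete.}
\axiom{Continuity (C)}{All upper and lower contour sets of $\succsim$ are closed.}
\axiom{Nontriviality (NT)}{Some constant stream is strictly preferred to another.}

\noindent The next two carry the content of the main result.

\axiom{Monotonicity (M)}{If $h(\omega)\succsim g(\omega)$ for every $\omega$, then $h\succsim g$.}
\axiom{Stationarity (S)}{For every $x\in X$, $h\succsim g\iff(x,h)\succsim(x,g)$.}

\noindent The last is needed only for recursive representations.

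\axiom{State independent dynamic consistency (SIDC)}{If $h_0=g_0$ and $h^s\succsim g^s$ for every $s$, then $h\succsim g$.}

\begin{definition}
A \textnormal{Koopmans utility} is a continuous nonconstant $U:\DD\to\R$, with range $K$, such that $U(x,d)=W(x,U(d))$ for some $W:X\times K\to K$ that is strictly increasing in its second argument. It is \textnormal{affine} if
$$
W(x,v)=u(x)+\beta(x)v.
$$
An affine $U$ is \textnormal{exponential} if $\beta(\cdot)$ is constant, and \textnormal{Uzawa} otherwise. A Koopmans utility is \textnormal{nonaffine} if it is not ordinally equivalent to any affine one.
\end{definition}

The range $K$ is a compact interval. In the affine case, $u$ and $\beta$ are continuous, $0<\beta<1$, and $U(d)=\sum_t\beta(d_0)\cdots\beta(d_{t-1})u(d_t)$. For a plan $h$, let $U(h)$ be the function $\omega\mapsto U(h(\omega))$. The map $h\mapsto U(h)$ is continuous from $\HH$ into $C(\Omega)$, and we denote its image by $U(\HH)$.

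\section{Monotonicity and stationary preferences}

\begin{theorem}\label{main}
For a binary relation $\succsim$ on $\HH$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\succsim$ satisfies WO, C, NT, M, and S.
\item $\succsim$ is represented by $h\mapsto I_0(U(h))$, for a Koopmans utility $U$ and a certainty equivalent $I_0:C(\Omega)\to\R$ such that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $U$ is exponential and $I_0$ is translation invariant;
\item $U$ is Uzawa and $I_0$ is translation invariant and positively homogeneous;
\item $U$ is nonaffine and $I_0$ is a quantile;
\end{enumerate}
and such that, with $\gamma=\beta$ in case (a) and $\gamma=1$ otherwise,
\begin{equation}\label{shift}
I_0(\gamma\,\xi\circ\pi)=\gamma I_0(\xi)\qquad\text{for all }\xi\in U(\HH).
\end{equation}
\end{enumerate}
The cases are mutually exclusive, and the restriction of $\succsim$ to $\DD$ determines which one holds. In (a) and (b), $U$ is unique up to a positive affine transformation.
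\end{theorem}

The proof is in the Appendix. Replacing one string of initial consumption by another of the same length transforms continuation utility, and M and S force the certainty equivalent to commute with these transformations. If they cannot compress $K$ into arbitrarily small intervals, a counting argument shows that discounting is exponential. If they can, they move any pair of utility levels densely among all pairs. Then either every bet is worth one of its two prizes, which gives a quantile, or some bet defines a mean with so many symmetries that utility must be affine.

The theorem covers dynamically inconsistent preferences. An example is $I_0=\frac12\min+\frac12\max$ with any affine $U$. The next result identifies the consistent ones.

\begin{theorem}\label{rec}
For a binary relation $\succsim$ on $\HH$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\succsim$ satisfies WO, C, NT, M, S, and SIDC.
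\item There are a Koopmans utility $U$ and a certainty equivalent $I_{+1}:\R^S\to\R$ that satisfy (a), (b), or (c) with $I_{+1}$ in place of $I_0$, and $\succsim$ is represented by a function $V:\HH\to K$ with
\begin{equation}\label{recursion}
V(h)=W\big(h_0,I_{+1}(V\circ h^1)\big).
\end{equation}
\end{enumerate}
Moreover, for every such pair $(U,I_{+1})$, exactly one translation invariant certainty equivalent $I_0$ on $C(\Omega)$ satisfies generalized rectangularity,
\begin{equation}\label{gr}
I_0(\xi)=\gamma I_{+1}\big(s\mapsto I_0(\xi(s,\cdot)/\gamma)\big)\qquad\text{for all }\xi\in C(\Omega).
\end{equation}
The pair $(U,I_0)$ is as in Theorem \ref{main}, and $V=I_0\circ U$ is the only solution $V:\HH\to K$ of \eqref{recursion}.
\end{theorem}

Case (c) does occur. Take $X=[0,1]^2$, $K=[0,1]$, and
$$
W(x,v)=\tfrac12x_1+\tfrac12v+\tfrac14x_2v(1-v).
$$
The slope in $v$ lies in $[1/4,3/4]$, so $W$ defines a Koopmans utility. The maps $W((0,0),\cdot)$ and $W((0,1),\cdot)$ agree at exactly two points, so no change of scale makes both affine.

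\subsection{Separability and ambiguity attitudes}

When $X$ is the set of lotteries over a compact metrizable space, \citet{mps} assume \textit{independence for deterministic prospects} (IDP): on $\DD$, $d\sim d'$ implies $\alpha d+(1-\alpha)d''\sim\alpha d'+(1-\alpha)d''$. Following \citet{gp}, ambiguity aversion is \textit{constant absolute} if, for every plan $h$, constant stream $y$, and $\alpha\in(0,1)$, the truth of $\alpha h+(1-\alpha)x\succsim\alpha y+(1-\alpha)x$ does not depend on the constant stream $x$.

\begin{corollary}\label{lot}
In the lottery setting, WO, C, NT, M, S, and IDP imply case (a), with $u$ linear in mixtures. In particular, $\succsim$ is time separable on $\DD$ and has constant absolute ambiguity aversion.
\end{corollary}

Together with Theorem \ref{rec}, this recovers Theorem 1 of \citet{mps} without its separability axiom. Their form of generalized rectangularity follows from \eqref{gr}, since \eqref{gr} gives $I_0(\xi(s,\cdot)\circ\pi)=\beta I_0(\xi(s,\cdot)/\beta)$.

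Without lotteries, a single strict comparison can reveal the form of discounting. Let $[x,h](\omega)=(x,h(\omega))$. This plan postpones consumption as $(x,h)$ does, but it resolves uncertainty one period earlier.

\begin{corollary}\label{timing}
Let $\succsim$ satisfy WO, C, NT, M, and S.
\begin{enumerate}
\item If $d\succ h\succ d'$ for some plan $h$ whose only realizations are $d$ and $d'$, then case (a) or (b) holds.
\item If $[x,h]\not\sim(x,h)$ for some $x$ and $h$, then case (a) holds.
\end{enumerate}
\end{corollary}

\citet{kochov} and \citet{bkl19} state stationarity with $[x,h]$ in place of $(x,h)$. Theorem \ref{main} holds for that axiom too: replace $\pi$ by the identity in \eqref{shift} and in the proof.

\subsection{Relaxing stationarity}

Under learning, S typically fails, because a bet on the next shock need not be equivalent to the same bet on a later shock. This happens already for expected utility with Markov shocks. The extension to learning in \citet[Proposition 2]{mps} retains S at every history. We remove it, along with separability and lotteries, at the price of making dynamic consistency strict.

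For each history $s^t\in S^t$, $t\geq0$, let $\succsim_{s^t}$ be a relation on $\HH$, now viewed as the set of continuation plans. As the notation indicates, it does not depend on past consumption.

\axiom{Strict dynamic consistency (SDC)}{If $h_0=g_0$ and $h^{s,1}\succsim_{(s^t,s)}g^{s,1}$ for all $s$, then $h\succsim_{s^t}g$. The conclusion is strict if one of the comparisons is.}

\begin{proposition}\label{learn}
Suppose that the relations $\succsim_{s^t}$ satisfy WO, C, NT, M, and SDC, and agree on $\DD$. Then they have representations $V_{s^t}$ that extend a common affine Koopmans utility $U$. Moreover,
\begin{equation}\label{learnrec}
V_{s^t}(h)=u(h_0)+\beta(h_0)\,I_{+1,s^t}\big(s\mapsto V_{(s^t,s)}(h^{s,1})\big)
\end{equation}
holds for all $t\geq1$ if $U$ is exponential, and for all $t\geq2$ if $U$ is Uzawa. Here $I_{+1,s^t}$ is a translation invariant certainty equivalent on $\R^S$, positively homogeneous in the Uzawa case. Neither bound on $t$ can be lowered.
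\end{proposition}

\subsection{Relaxing connectedness}\label{sec:disc}

Now let $X$ be any compact metrizable space, for instance a finite set. Fix a continuous $u$ and $\beta\in(0,1)$. Put $U(d)=\sum_t\beta^tu(d_t)$ and
\begin{equation}\label{Lambda}
\Lambda=\Big\{\sum_{j=1}^n\beta^{-j}\big(u(x_j)-u(y_j)\big):n\geq1,\ x_j,y_j\in X\Big\}.
\end{equation}

\begin{proposition}\label{pisot}
If $U(\DD)$ is a nondegenerate interval, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every relation that satisfies WO, C, M, and S, and is represented by $U$ on $\DD$, is represented by $I_0\circ U$ for a translation invariant certainty equivalent $I_0$.
\item The same is true of every such relation that also satisfies SIDC.
\item Zero is an accumulation point of $\Lambda$.
\item $\Lambda$ is dense in $\R$.
\end{enumerate}
\end{proposition}

A \textit{Pisot number} is a real algebraic integer greater than one whose other conjugates have modulus less than one. \citet[Theorem 1.1]{feng} proves that, for $q>1$, the values at $q$ of the polynomials with coefficients in $\{0,\pm1,\ldots,\pm n\}$ are dense in $\R$ if and only if $q<n+1$ and $q$ is not a Pisot number. If $u(X)=\{0,1,\ldots,n\}$ and $\beta>1/(n+1)$, then $U(\DD)$ is an interval. Hence translation invariance is forced if and only if $1/\beta$ is not a Pisot number. For example, it can fail with two outcomes and $\beta=(\sqrt5-1)/2$.

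\section{Concluding remarks}

On a connected outcome space, monotonicity and stationarity leave three models, and each has a translation invariant certainty equivalent. A modeler who wants time preferences beyond Uzawa's must either evaluate uncertainty by a quantile or give up one of the two principles. On disconnected spaces we have treated only discounted utilities whose range is an interval. Proposition \ref{pisot} shows that a general classification there would have to involve arithmetic conditions.

\section*{Appendix}

\subsection*{Koopmans utilities}

Fix a Koopmans utility $U$. When convenient, we rescale it affinely so that $K=[0,1]$. The aggregator $W$ is continuous, because $(x,d)\mapsto(x,U(d))$ is a quotient map.

A \textit{word} $a=x_0\cdots x_{n-1}$ is an element of $X^n$, and $|a|=n\geq0$ is its length. Put
$$
w_x=W(x,\cdot),\qquad w_a=w_{x_0}\circ\cdots\circ w_{x_{n-1}},\qquad K_a=w_a(K).
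$$
We call $K_a$ a \textit{cell of level} $|a|$, and $K_a^\circ$ an \textit{open cell}. The cells of level $n$ cover $K$. Their largest length $\delta_n$ tends to zero, by uniform continuity of $U$. Hence every nondegenerate interval in $K$ contains a cell. Also, no point is fixed by all the $w_x$, since it would lie in every cell. Thus the constant streams do not all have the same utility.

\begin{lemma}\label{basic}
For every $n$ and $v\in K$, the set $\{w_a(v):|a|=n\}$ contains $[\delta_n,1-\delta_n]$. The open cells of level $n$ cover $K^\circ$.
\end{lemma}
\begin{proof}
The set is an interval because $X^n$ is connected. Some cell of level $n$ contains $0$ and some contains $1$, which gives the first statement. If $v\in K^\circ$ were in no open cell of level $n$, then $\{a:w_a(1)\leq v\}$ and $\{a:w_a(0)\geq v\}$ would partition $X^n$ into two nonempty closed sets.
\end{proof}

\begin{lemma}\label{unique}
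Ordinally equivalent affine Koopmans utilities are positive affine transformations of each other. In particular, they have the same $\beta(\cdot)$.
\end{lemma}
\begin{proof}
Write $U'=f\circ U$ with $f$ an increasing homeomorphism. Then $f\circ w_a=w'_a\circ f$. By Lebesgue's theorem, $f$ has a finite derivative at some $v\in K^\circ$. It is then differentiable at each $w_a(v)$, with derivative a positive multiple of $f'(v)$. These points exhaust $K^\circ$ by Lemma \ref{basic}, so $f'(v)>0$.

Choose a nonempty word $a$ with $w_a(v)=v$. Let $\lambda,\lambda'\in(0,1)$ be the slopes of $w_a$ and $w'_a$. For $p\neq v$,
$$
\Big(\frac{\lambda'}{\lambda}\Big)^k\frac{f(p)-f(v)}{p-v}=\frac{f(w_a^k(p))-f(v)}{w_a^k(p)-v}\longrightarrow f'(v).
$$
Therefore $\lambda'=\lambda$ and $f(p)=f(v)+f'(v)(p-v)$.
\end{proof}

Call $U$ \textit{compressing} if for every $n\geq0$ there are words $a,b$ with $|b|=|a|+n$ and $K_a\subseteq K_b^\circ$. The next proof uses the averaging device of \citet{patterson}.

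\begin{lemma}\label{count}
If $U$ is not compressing, it is ordinally equivalent to an exponential utility.
\end{lemma}
\begin{proof}
Let the definition fail at $n_0$. For a compact interval $J\subseteq K$, let $P_n(J)$ be the largest number of disjoint cells of level $n$ inside $J$, and let $Q_n(J)$ be the smallest number of cells of level $n$ that cover $J$. Both are finite, by compactness and Lemma \ref{basic}. Composing words gives
\begin{gather}
P_{n+1}(w_xJ)\geq P_n(J),\qquad Q_{n+1}(w_xJ)\leq Q_n(J),\label{c1}\\
P_{n+k}(K)\geq P_n(K)P_k(K),\qquad Q_{n+k}(J)\leq Q_n(J)Q_k(K).\label{c2}
\end{gather}
In a minimal cover, listed from left to right, alternate members are disjoint. So each point lies in at most two members. It follows that $P_n$ and $Q_n$ are additive over two adjacent intervals up to an error of at most $2$. Moreover,
\begin{equation}\label{c3}
Q_n(J)\leq2P_n(J)+4,\qquad P_n(J)\leq2Q_{n+n_0}(J)\leq2Q_{n_0}(K)Q_n(J).
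\end{equation}
The first inequality holds because all but at most four members of a minimal cover lie in $J$. For the second, take a cover of level $n+n_0$. A cell of level $n$ in $J$ meets a member of the cover and is not contained in its interior, so it contains one of that member's endpoints.

By submultiplicativity, the limit $1/\beta:=\lim_nQ_n(K)^{1/n}$ exists and $Q_n(K)\geq\beta^{-n}$. Since $P_k(K)\geq2$ for large $k$, \eqref{c2} and \eqref{c3} give $\beta<1$. Thus $Z(z)=\sum_nz^nQ_n(K)$ is finite for $0<z<\beta$ and tends to infinity as $z\uparrow\beta$. Fix $z_j\uparrow\beta$ and define, along a free ultrafilter,
$$
\mu(J)=\lim_j\frac{\sum_nz_j^nP_n(J)}{Z(z_j)},\qquad\nu(J)=\lim_j\frac{\sum_nz_j^nQ_n(J)}{Z(z_j)}.
$$
Bounded errors disappear in the limit. So $\mu$ and $\nu$ are additive over adjacent intervals, $\nu(K)=1$, and each is bounded by a multiple of the other. By \eqref{c1},
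\begin{equation}\label{c4}
\mu(w_xJ)\geq\beta\mu(J),\qquad\nu(w_xJ)\leq\beta\nu(J).
\end{equation}
In particular, $\mu(K_a)>0$ and $\nu(K_a)\leq\beta^{|a|}$. Every nondegenerate interval contains a cell, and every point has cells of all levels as neighborhoods in $K$. Hence $\mu([0,v])$ and $F(v):=\nu([0,v])$ are strictly increasing and continuous in $v$.

Fix a nondegenerate $J$ and put $\rho=\mu(J)/\nu(J)$. By \eqref{c4}, $\mu(w_aJ)\geq\rho\nu(w_aJ)$ for all $a$. Let $0<p<q<1$ and let $n$ be large. By Lemma \ref{basic}, we can lay intervals $w_aJ$ with $|a|=n$ end to end, starting at $p$, until we reach or pass $q$. Finitely many suffice, since their lengths are bounded away from zero. Their union is $[p,q_n]$ with $q\leq q_n\leq q+\delta_n$. Letting $n\to\infty$ gives $\mu([p,q])\geq\rho\nu([p,q])$. By continuity, this holds for every interval in $K$.

As $J$ was arbitrary, $\mu/\nu$ is constant. So \eqref{c4} holds with equalities, and $F(w_x(v))=F(w_x(0))+\beta F(v)$. Thus $F\circ U$ is exponential.
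\end{proof}

\subsection*{Transfers and means}

An \textit{$N$-transfer} is a map $\tau=w_b^{-1}\circ w_a$ with $|a|=|b|=N$, defined on $w_a^{-1}(K_b)$. Adding a common first letter to $a$ and $b$ shows that it is also an $(N+1)$-transfer. We call $N$ \textit{separating} if, for all distinct $p,q\in K^\circ$, there are words $a,b$ of length $N$ with
$$
w_a(p)=w_b(p)\quad\text{and}\quad w_a(q)\neq w_b(q).
$$

\begin{lemma}\label{sep}
If $U$ is compressing, some $N$ is separating.
\end{lemma}
\begin{proof}
Take $|a|=|b|$ with $K_a\subseteq K_b^\circ$. The function $w_a-w_b$ is positive at $0$ and negative at $1$. Let $v_-$ and $v_+$ be its smallest and largest zeros, and choose $n$ with $v_\pm\in[\delta_n,1-\delta_n]$. By Lemma \ref{basic}, pick $c$ of length $n$ with $w_c(p)=v_+$ if $q>p$, and with $w_c(p)=v_-$ if $q<p$. The words $ac$ and $bc$ show that $N=|a|+n$ is separating.
\end{proof}

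For an open interval $T$, let $\Delta(T)$ be the set of intervals $[p,q]\subseteq T$ with $p<q$, viewed as an open triangle in the plane. Put
$$
D_n=\bigcup_{|a|=n}\Delta(K_a^\circ).
$$
These open sets decrease with $n$. Each is connected, since $X^n$ is connected and nearby words give intersecting triangles.

\begin{lemma}\label{minimal}
Let $N$ be separating, let $D\subseteq\Delta(K^\circ)$ be open and connected, and let $E\subseteq D$ be nonempty and relatively closed. Suppose that $\tau J\in E$ whenever $J\in E$, $\tau$ is an $N$-transfer defined on $J$, and $\tau J\in D$. Then $E=D$. In particular, a continuous function on $D$ that is unchanged by $N$-transfers is constant.
\end{lemma}
\begin{proof}
Suppose that $E\neq D$. Some rectangle in $D$ meets both $E$ and its complement, and hence so does some horizontal or vertical segment. Write $\langle p,q\rangle$ for the interval with endpoints $p$ and $q$, in either order. Since $E$ is closed, there are $\langle p,q\rangle\in E$ and $\varepsilon>0$ with the following properties: $\langle p,q'\rangle\in D$ for $|q'-q|<\varepsilon$, and $\langle p,q'\rangle\notin E$ either for all $q'\in(q,q+\varepsilon)$ or for all $q'\in(q-\varepsilon,q)$.

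Consider the compact connected set $Y=\{(w_a(p),w_a(q)):|a|=N\}$. By compactness, there is $\eta>0$ such that, for every $a$ of length $N$, the image of $(q-\varepsilon,q+\varepsilon)$ under $w_a$ contains the $\eta$-neighborhood of $w_a(q)$. Suppose that $w_a(p)=w_b(p)$ and $0<w_a(q)-w_b(q)<\eta$. The transfers $w_b^{-1}w_a$ and $w_a^{-1}w_b$ both fix $p$, and they move $q$ by less than $\varepsilon$ in opposite directions. This contradicts the invariance of $E$. Hence distinct points of $Y$ on a vertical line are at least $\eta$ apart.

We now show that each vertical line meets $Y$ at most once.\footnote{This step is a special case of a theorem of \citet{heath} on locally injective maps of continua.} By compactness, there is $\kappa>0$ such that, if the first coordinates of two points of $Y$ differ by at most $\kappa$, their second coordinates differ by less than $\eta/3$ or by more than $2\eta/3$. Call two points \textit{linked} if their first coordinates differ by at most $\kappa$ and their second coordinates by less than $\eta/3$. As $Y$ is connected, any two of its points are joined by a finite chain of linked points.

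Take a shortest chain between two points on a vertical line. If it has intermediate points, one of them maximizes or minimizes the first coordinate along the chain. Its two neighbors have first coordinates within $\kappa$ of each other and second coordinates within $2\eta/3$. They are therefore linked, and the chain can be shortened. So there are no intermediate points, and the two points coincide.

Thus $w_a(p)=w_b(p)$ implies $w_a(q)=w_b(q)$, although $N$ is separating. This proves $E=D$. The last statement follows by taking $E$ to be a level set.
\end{proof}

A \textit{mean} on $D_n$ is a continuous nondecreasing function $m$ with $p\leq m(p,q)\leq q$. It \textit{commutes} with $\tau$ if $m(\tau J)=\tau(m(J))$ whenever $\tau$ is defined on $J$ and $J,\tau J\in D_n$.

We use the following theorem of \citet{narens}; see also \citet{alper}. \textit{Let $G$ be a group of increasing homeomorphisms of $\R$. Suppose that, for all $p<q$ and $p'<q'$, exactly one element of $G$ maps $p$ to $p'$ and $q$ to $q'$. Then there is an increasing homeomorphism $f$ of $\R$ such that $f\circ\sigma\circ f^{-1}$ is affine for every $\sigma\in G$.}

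\begin{proposition}\label{rigid}
Suppose that some $N$ is separating, and let $n\geq1$. There is $N^*$ with the following property. If some mean on $D_n$ other than $\min$ and $\max$ commutes with all $N^*$-transfers, then $U$ is ordinally equivalent to an affine utility.
\end{proposition}
\begin{proof}
Fix an open cell $T$ of level $n$, an interval $J_0\in\Delta(T)$, and a word $c$ with $K_c\subseteq J_0$. Put $N^*=N+|c|+1$, and let $m$ be a mean as in the statement. By Lemma \ref{minimal}, the closed invariant sets $\{m=\min\}$ and $\{m=\max\}$ are empty. So
\begin{equation}\label{internal}
p<m(p,q)<q\qquad\text{on }D_n.
\end{equation}
A \textit{similarity} is an increasing homeomorphism $\sigma$ between subintervals of $T$ such that $\sigma(m(p,q))=m(\sigma p,\sigma q)$ for all $p<q$ in its domain. An $N$-transfer between members of $\Delta(T)$ is a similarity.

\begin{claim}\label{cl1}
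For all $J,J'\in\Delta(T)$, exactly one similarity maps $J$ onto $J'$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl1}]
Let $e_J(0)<e_J(1)$ be the endpoints of $J$. Define $e_J$ on the dyadic rationals of $[0,1]$ by
$$
e_J\Big(\frac{2i+1}{2^{k+1}}\Big)=m\Big(e_J\Big(\frac i{2^k}\Big),e_J\Big(\frac{i+1}{2^k}\Big)\Big).
$$
By \eqref{internal}, $e_J$ is strictly increasing. Its range is dense in $J$. Otherwise some nested sequence of subdivision intervals $[p_k,q_k]$ would have a nondegenerate limit $[p,q]$, and $m(p_k,q_k)\in\{p_{k+1},q_{k+1}\}$ would give $m(p,q)\in\{p,q\}$. So $e_J$ extends to a homeomorphism from $[0,1]$ onto $J$. A similarity $\sigma$ defined on $J$ satisfies $\sigma\circ e_J=e_{\sigma J}$, which proves uniqueness.

The function $J\mapsto e_J(r)$ is continuous for dyadic $r$. For other $r$ it is both a supremum and an infimum of such functions, so it is again continuous. For $r<r'$ and $r''$ in $[0,1]$, the set
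$$
\{J\in\Delta(T):m(e_J(r),e_J(r'))=e_J(r'')\}
$$
is therefore relatively closed, and it is invariant under $N$-transfers. By Lemma \ref{minimal}, it is empty or all of $\Delta(T)$. This says that $e_{J'}\circ e_J^{-1}$ is a similarity.
\end{proof}

\begin{claim}\label{cl2}
On $\Delta(T)$, $m$ is strictly increasing in each argument. A similarity with two fixed points is the identity.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl2}]
Suppose that $m(p,q)=m(p,q')$ with $p<q<q'$. For each $r>p$ in $T$, the similarity from $[p,q']$ onto $[p,r]$ shows that $m(p,\cdot)$ is constant on a left neighborhood of $r$. A continuous function with this property is constant. This contradicts \eqref{internal} as $r\downarrow p$. The first argument is treated in the same way.

A similarity $\sigma$ with two fixed points is the identity between them, by Claim \ref{cl1}. Suppose that it is the identity on $[p,r]$, and let $q>r$ be a point of its domain close to $r$. Then $m(p,q)\in[p,r]$, so $m(p,\sigma q)=m(p,q)$ and $\sigma q=q$. The same holds on the left. The maximal interval of fixed points is thus both open and closed in the domain.
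\end{proof}

\begin{claim}\label{cl3}
There is a continuous strictly increasing $f:J_0\to\R$ such that $f\circ\tau\circ f^{-1}$ is affine for every similarity $\tau$ between compact subintervals of $J_0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl3}]
Let $\sigma$ be a similarity from $J_0$ onto an interval inside $J_0^\circ$. It has a fixed point $o\in J_0^\circ$, which is unique by Claim \ref{cl2}. Extend $\sigma$ to a homeomorphism of $\R$ with slope one outside $J_0$. Then $\sigma^k\to o$ uniformly on bounded sets. For real $p<q$, define
$$
\bar m(p,q)=\sigma^{-k}\big(m(\sigma^kp,\sigma^kq)\big),
$$
where $k\geq0$ is any integer with $\sigma^k[p,q]\subseteq J_0$. The value does not depend on $k$, and $\bar m=m$ on $J_0$. On each bounded interval, $\bar m$ is conjugate to a restriction of $m$. So it is continuous, and it satisfies \eqref{internal} and Claims \ref{cl1} and \ref{cl2} on all of $\R$. For the rest of this proof, similarities refer to $\bar m$.

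For any $p$ and any $q>o$,
$$
\bar m(p,\sigma^{-k}q)=\sigma^{-k}\big(\bar m(\sigma^kp,q)\big)\longrightarrow\infty,
$$
because $\bar m(\sigma^kp,q)\to\bar m(o,q)>o$. Hence $\bar m(p,\cdot)$ maps $(p,\infty)$ onto itself. Likewise, for every $q$, $\bar m(\cdot,q)$ maps $(-\infty,q)$ onto itself.

Let $\tau$ be the similarity from $[p_0,q_0]$ onto $[p'_0,q'_0]$. Define $q_{k+1}$ and then $p_{k+1}$ by
$$
\bar m(p_k,q_{k+1})=q_k,\qquad\bar m(p_{k+1},q_{k+1})=p_k,
$$
and define the primed sequences in the same way. The similarity from $[p_{k+1},q_{k+1}]$ onto $[p'_{k+1},q'_{k+1}]$ sends $p_k$ to $p'_k$, and therefore $q_k$ to $q'_k$. By uniqueness, it extends the preceding one. If the increasing sequence $q_k$ had a finite limit $q$, then $q_k\leq\bar m(p_0,q_{k+1})$ would give $q\leq\bar m(p_0,q)<q$. So $q_k\to\infty$. Similarly, $q'_k\to\infty$ and $p_k,p'_k\to-\infty$. Thus $\tau$ extends to a similarity of $\R$ onto $\R$, and the extension is unique by Claim \ref{cl2}. Narens's theorem, applied to the group of these similarities, gives $f$.
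\end{proof}

It remains to transport this scale to $K$. Let $c'$ be $c$, or $cx$ for some $x\in X$, and let $T'$ be any open cell of level $n$. For $J=[p,q]\in\Delta(w_{c'}T')$, put
$$
\lambda(J)=\frac{f\big(w_{c'}(m(w_{c'}^{-1}J))\big)-f(p)}{f(q)-f(p)}\in(0,1).
$$
Suppose that an $N$-transfer $\tau=w_b^{-1}w_a$ maps $J$ to a member of $\Delta(w_{c'}T')$. Both intervals lie in $J_0$, so $\tau$ is affine on $J$ in the scale $f$. Also, $w_{c'}^{-1}\tau w_{c'}=w_{bc'}^{-1}w_{ac'}$ is an $N^*$-transfer, so it commutes with $m$. Hence $\lambda(\tau J)=\lambda(J)$, and $\lambda$ is constant by Lemma \ref{minimal}.

Put $F=f\circ w_c$. We have shown that, on $T'$, $m$ is a weighted arithmetic mean both in the scale $F$ and in the scale $F\circ w_x$. So, for some $\lambda,\lambda'\in(0,1)$, the map $\varphi=F\circ w_x\circ F^{-1}$ satisfies
$$
\varphi((1-\lambda)p+\lambda q)=(1-\lambda')\varphi(p)+\lambda'\varphi(q)\qquad\text{for }p<q\text{ in }F(T').
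$$
Convolutions of $\varphi$ with smooth kernels of small support satisfy the same equation on slightly smaller intervals. Applying $\partial^2/\partial p\,\partial q$ shows that they are affine. Hence $\varphi$ is affine on $F(T')$. The open cells $T'$ cover $K^\circ$, so $\varphi$ is affine on $F(K)$. As $x$ was arbitrary, $F\circ U$ is an affine Koopmans utility.
\end{proof}

\subsection*{Proofs of Theorems \ref{main} and \ref{rec} and their corollaries}

The next lemma does not use connectedness of $X$.

\begin{lemma}\label{prefix}
Let $\succsim$ satisfy WO, C, and M. Let $U$ be a Koopmans utility that represents $\succsim$ on $\DD$ and whose range $K$ is an interval. Then $U$ extends to a unique representation $V:\HH\to K$. This $V$ is continuous, and $V=I\circ U$ for a continuous certainty equivalent $I$ on $U(\HH)$. If S holds, then $V(x,h)=w_x(V(h))$ and, for all $\xi,\zeta\in U(\HH)$ and $|a|=|b|$,
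\begin{equation}\label{P}
w_a\circ\xi\geq w_b\circ\zeta\quad\Longrightarrow\quad w_a(I(\xi))\geq w_b(I(\zeta)).
\end{equation}
\end{lemma}
\begin{proof}
The sets $\{U(d):d\succsim h\}$ and $\{U(d):h\succsim d\}$ are compact and cover $K$. Both are nonempty by M, so they intersect. Thus $h\sim d$ for some $d$, and we must set $V(h)=U(d)$. By C, $V$ is continuous. By M, $I(U(h))=V(h)$ defines a certainty equivalent. It is continuous because $h\mapsto U(h)$ is a quotient map.

Under S, $h\sim d$ gives $(x,h)\sim(x,d)$, so $V(x,h)=w_x(V(h))$. Iterating, the plan $(a,h)$ obtained by prefixing the word $a$ has value $w_a(V(h))$, while $U(a,h)=w_a\circ U(h)\circ\pi^{|a|}$. Applying M to two such plans gives \eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Any certainty equivalent $I_0$ as in (a), (b), or (c) satisfies
\begin{equation}\label{key}
I_0(w_x\circ\xi)=w_x\big(\gamma^{-1}I_0(\gamma\xi)\big)\qquad\text{for $K$-valued }\xi.
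\end{equation}
So, for $V=I_0\circ U$, condition \eqref{shift} is equivalent to the identity $V(x,h)=w_x(V(h))$.

\medskip\noindent$[(ii)\Rightarrow(i)]$. That identity gives S. Since $I_0$ is monotone and Lipschitz, WO, C, and M hold. NT holds because the constant streams do not all have the same utility.

\medskip\noindent$[(i)\Rightarrow(ii)]$. A continuous weak order on a compact metrizable space has a continuous representation \citep{debreu}. By NT and S, such a representation $U$ on $\DD$ is a Koopmans utility. We choose $U$ affine if that is possible. Let $V$ and $I$ be as in Lemma \ref{prefix}. It suffices to extend $I$ to a certainty equivalent $I_0$ on $C(\Omega)$ of the required kind, since \eqref{shift} then follows.

\medskip\noindent\textit{The exponential case.} Here we follow \citet{mps}. With $\Lambda$ as in \eqref{Lambda}, condition \eqref{P} says that, for $k\in\Lambda$,
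\begin{equation}\label{niv}
\xi+k\geq\zeta\quad\Longrightarrow\quad I(\xi)+k\geq I(\zeta).
\end{equation}
Since $u(X)$ is a nondegenerate interval, $\Lambda=\R$. Define
\begin{equation}\label{ext}
I_0(\xi)=\sup\{I(\zeta)+k:\zeta\in U(\HH),\ k\in\R,\ \zeta+k\leq\xi\}.
\end{equation}
This functional is monotone and translation invariant, and it lies between $\min\xi$ and $\max\xi$. By \eqref{niv}, it extends $I$.

\medskip In the other two cases, $U$ is compressing by Lemmas \ref{unique} and \ref{count}. So some $N$ is separating, by Lemma \ref{sep}. By \eqref{P}, every transfer $\tau$ satisfies
\begin{equation}\label{comm}
I(\tau\circ\xi)=\tau(I(\xi))\qquad\text{whenever }\xi,\ \tau\circ\xi\in U(\HH).
\end{equation}
For $n\geq1$, let $B_n$ be the set of $\G_n$-measurable functions whose values lie in a single open cell $K_c^\circ$ of level $n$. Then $B_n\subseteq U(\HH)$: take a plan that follows $c$ for $n$ dates and then follows a suitable stream determined by the first $n$ shocks. We first construct $I_0$ so that it agrees with $I$ on every $B_n$.

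\medskip\noindent\textit{The Uzawa case.} Let $\xi$ be $\G_n$-measurable and nonconstant. For $J\in D_n$, let $\ell_J$ be the increasing affine map from $[\min\xi,\max\xi]$ onto $J$. The function
$$
J\mapsto\ell_J^{-1}\big(I(\ell_J\circ\xi)\big)
$$
is continuous on $D_n$. Transfers are affine, so by \eqref{comm} they leave it unchanged. By Lemma \ref{minimal}, it is a constant, which we call $I_0(\xi)$. The constant does not depend on $n$, because the sets $D_n$ are nested. Put $I_0(k)=k$ for constants $k$.

By construction, $I_0$ commutes with increasing affine maps and agrees with $I$ on each $B_n$. It is monotone, since one affine map can send the values of two given simple functions into the same open cell. It is therefore $1$-Lipschitz, and it extends to $C(\Omega)$ with the same properties.

\medskip\noindent\textit{The nonaffine case.} For $A\in\G_n$, the function $m_A(p,q)=I(q1_A+p1_{A^c})$ is a mean on $D_n$ that commutes with all transfers. By Proposition \ref{rigid}, it is $\min$ or $\max$. Which of the two it is does not depend on $n$. The family $\mathcal W=\{A:m_A=\max\}$ contains $\Omega$, omits $\emptyset$, and is closed under clopen supersets. Let $I_0$ be its quantile.

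Take $\xi\in B_n$ and put $v=I_0(\xi)$. Then $\{\xi\geq v\}\in\mathcal W$ and $\{\xi>v\}\notin\mathcal W$. Choose $p<\min\xi$ and $q>\max\xi$ in an open cell of level $n$ that contains the values of $\xi$. By monotonicity,
$$
v=m_{\{\xi\geq v\}}(p,v)\leq I(\xi)\leq m_{\{\xi>v\}}(v,q)=v.
$$

\medskip\noindent\textit{Agreement on $U(\HH)$.} In both cases, $I_0$ commutes with transfers. Let $\xi\in U(\HH)$ be $\G_n$-measurable. Since $U$ is compressing, there are words with $|a|=|b|$, $|c|=n$, and $K_a\subseteq K_{bc}^\circ$. The transfer $\tau=w_b^{-1}w_a$ maps all of $K$ into $K_c^\circ$, so $\tau\circ\xi\in B_n$. Hence
$$
\tau(I(\xi))=I(\tau\circ\xi)=I_0(\tau\circ\xi)=\tau(I_0(\xi)).
$$
Thus $V(h)=I_0(U(h))$ for every plan that is deterministic after some date. Such plans are dense, so the equality holds on $\HH$.

The final assertions of the theorem follow from Lemma \ref{unique}.
\end{proof}

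\begin{proof}[Proof of Theorem \ref{rec}]
$[(i)\Rightarrow(ii)]$. Take $V=I_0\circ U$ from Theorem \ref{main}, and put $I_{+1}(\xi)=\gamma^{-1}I_0(\gamma\hat\xi)$. This certainty equivalent is of the same kind as $I_0$. Given $h$, let $g_0=h_0$ and let each $g^{s,1}$ be a stream indifferent to $h^{s,1}$. By S and SIDC, $h\sim g$. Since $U(g)=w_{h_0}\circ\hat\xi$ with $\xi=V\circ h^1$, equation \eqref{key} gives \eqref{recursion}.

\medskip\noindent$[(ii)\Rightarrow(i)]$ \textit{and the final assertions.} Fix $(U,I_{+1})$. Starting from the constants, \eqref{gr} defines $I_0$ on the $\G_n$-measurable functions by induction on $n$. The first step preserves the values on constants, so by induction each step extends the preceding one. Monotonicity and translation invariance are preserved at each step. Hence $I_0$ extends by continuity to a solution of \eqref{gr} on $C(\Omega)$. Every step was forced, which proves uniqueness.

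In case (b), the induction preserves positive homogeneity. In case (c), $I_{+1}$ commutes with all nondecreasing maps because $S$ is finite, and by induction so does $I_0$ on simple functions. Applying this to $1_{[v,\infty)}$ shows that, for simple $\xi$, $I_0(\xi)\geq v$ if and only if $I_0(1_{\{\xi\geq v\}})=1$. So $I_0$ is the quantile of $\{A:I_0(1_A)=1\}$, first on simple functions and then everywhere by continuity.

Applying \eqref{gr} to $\gamma\,\xi\circ\pi$ gives \eqref{shift}. By Theorem \ref{main}, the preference represented by $V=I_0\circ U$ satisfies WO, C, NT, M, and S. Next, $U(h)(s,\cdot)=w_{h_0}\circ U(h^{s,1})$, so
$$
V(h)=\gamma I_{+1}\big(s\mapsto I_0(\gamma^{-1}w_{h_0}\circ U(h^{s,1}))\big).
$$
This gives \eqref{recursion}: in case (a) by translation invariance, and otherwise because both certainty equivalents commute with $w_{h_0}$. SIDC follows from \eqref{recursion} and S.

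Finally, let $V':\HH\to K$ be any solution of \eqref{recursion}. Let $\overline h^n$ and $\underline h^n$ follow $h$ before date $n$, and then follow a stream that maximizes or minimizes $U$, respectively. For all $h$,
$$
V(\underline h^n)\leq V'(h)\leq V(\overline h^n).
$$
This is clear for $n=0$, and \eqref{recursion} gives the inductive step. Both bounds tend to $V(h)$ by continuity, so $V'=V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lot}]
By the mixture space theorem \citep{hm}, WO, C, and IDP give a representation $U$ on $\DD$ that is linear in mixtures and unique up to positive affine transformations. It is continuous, because its range is an interval and its contour sets are closed. By S, $d\mapsto U(x,d)$ is another such representation, so $U(x,d)=u(x)+\beta(x)U(d)$ with $\beta(x)>0$. Since
$$
\tfrac12(x,d)+\tfrac12(y,d')=\tfrac12(x,d')+\tfrac12(y,d),
$$
we have $(\beta(x)-\beta(y))(U(d)-U(d'))=0$. So $\beta$ is constant, $u$ is linear in mixtures, and case (a) holds. For a constant stream $x$, translation invariance gives
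$$
I_0\big(U(\alpha h+(1-\alpha)x)\big)=I_0(\alpha U(h))+(1-\alpha)U(x),
$$
which yields constant absolute ambiguity aversion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{timing}]
A quantile of a two-valued function is one of its two values, which proves the first part. In cases (b) and (c), \eqref{key} gives $V([x,h])=w_x(V(h))=V(x,h)$, which proves the second.
\end{proof}

\subsection*{Proof of Proposition \ref{learn}}

\begin{lemma}\label{two}
If $U$ is Uzawa, then $N=2$ is separating.
\end{lemma}
\begin{proof}
Suppose not. Affine maps that agree at two points coincide. So there is $p\in K^\circ$ such that $w_a(p)=w_b(p)$ implies $w_a=w_b$ for words of length two, and hence also for words of length one. Subtract a constant from $U$ so that $p=0$. Then $\beta(x)=\varphi(u(x))$, where $\varphi$ is continuous, positive, and nonconstant on the interval $R=u(X)$. Likewise, the slope of $w_{xy}$ is a function $\psi$ of $w_{xy}(0)$:
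\begin{equation}\label{gs}
\varphi(r)\varphi(v)=\psi(F_v(r)),\qquad F_v(r):=r+\varphi(r)v,\qquad r,v\in R.
\end{equation}
Each $F_v$ is injective, because $w_{xy}=w_{x'y}$ implies $w_x=w_{x'}$. It is therefore monotone. Subtracting two of these maps shows that $\varphi$ has bounded variation. So $\varphi$ has a finite derivative $\lambda$ at some $v\in R^\circ$.

Varying $v$ in \eqref{gs} shows that $\psi$ has derivative $\lambda$ at $F_v(r)$ for every $r$. Thus $\psi$ is affine on $F_v(R)$, and \eqref{gs} becomes
$$
\varphi(r)\big(\varphi(v)-\lambda v\big)=\lambda r+\text{constant}\qquad(r\in R).
$$
Since $\varphi$ is positive and nonconstant, $\lambda\neq0$. It follows that $\varphi$ is affine. Its slope is $\lambda$, so $\varphi(v)-\lambda v=1$ and $\varphi(r)=1+\lambda r$. Then the unique fixed point of every $w_x$ is $-1/\lambda$. This is impossible, since the $w_x$ have no common fixed point.
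\end{proof}

\begin{proof}[Proof of Proposition \ref{learn}]
By SDC, the common preference on $\DD$ is stationary, so it has a Koopmans utility $U$. We choose $U$ affine if that is possible. Lemma \ref{prefix} gives representations $V_{s^t}=I_{s^t}\circ U$.

We first show that $I_{s^t}$ satisfies \eqref{P} for words of length $t$. Suppose that $w_a\circ U(h)\geq w_b\circ U(g)$, but $w_a(V_{s^t}(h))<v<w_b(V_{s^t}(g))$ for some $v$. A certainty equivalent lies between the minimum and the maximum of its argument, so $v\in K_a\cap K_b$. Choose streams $d,d'$ with $U(a,d)=v=U(b,d')$. Let $\tilde h$ follow $a$, and then follow $h$ if $s^t$ has occurred and $d$ otherwise. Define $\tilde g$ in the same way from $b$, $g$, and $d'$. Backward induction with SDC gives
$$
\tilde g\succ_{s^0}(b,d')\sim_{s^0}(a,d)\succ_{s^0}\tilde h.
$$
This contradicts M, since $U(\tilde h)\geq U(\tilde g)$.

Fix $s^t$, and define $I(\xi)=I_{s^t}(\hat\xi)$ on $B=\bigcup_xK_x^S$. By SDC, $I$ is strictly increasing on each cube $K_x^S$, and
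\begin{equation}\label{pre}
V_{s^t}(h)=I\big(s\mapsto w_{h_0}(V_{(s^t,s)}(h^{s,1}))\big).
\end{equation}
A bet on one shock therefore defines a mean on $D_1$, other than $\min$ and $\max$, that commutes with all $t$-transfers. Since $t$ can be arbitrarily large, Lemmas \ref{count} and \ref{sep} and Proposition \ref{rigid} show that $U$ is affine.

Let $U$ be exponential and $t\geq1$. Then \eqref{niv} holds on $B$ for all $k$ near zero, and $B=u(X)+\beta K^S$ is convex. Dividing the segment from $\zeta$ to $\xi$ into many equal parts gives \eqref{niv} for all $k$. As in \eqref{ext}, $I$ extends to a translation invariant certainty equivalent on $\R^S$. Then \eqref{pre} gives \eqref{learnrec}, with $I_{+1,s^t}(\xi)=I(\beta\xi)/\beta$.

Let $U$ be Uzawa and $t\geq2$. By Lemma \ref{two}, the construction for the Uzawa case of Theorem \ref{main} applies with $n=1$ and $N=2$. It gives a translation invariant, positively homogeneous certainty equivalent $I_{+1,s^t}$ on $\R^S$. This agrees with $I$ on each open cube, and hence on $B$. Again \eqref{pre} gives \eqref{learnrec}.

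It remains to show that the bounds are sharp. Let $\mathbb E$ be the expectation under independent uniform shocks. For positive $\xi$, let $\Phi(\xi)$ be the geometric mean over $s$ of $\mathbb E\,\xi(s,\cdot)$. For a positive exponential $U$, take $V_{s^0}=\Phi\circ U$, and $V_{s^t}=\mathbb E\circ U$ for $t\geq1$. For $W(x,v)=1+\beta(x)v$ with $\beta$ nonconstant, take $V_{s^t}=\mathbb E\circ U$ for $t\geq2$, $V_{s^1}=\Phi\circ U$, and
$$
V_{s^0}(h)=1+\frac1{|S|}\sum_s\Phi\big(U(h)(s,\cdot)-1\big)=1+\frac{\beta(h_0)}{|S|}\sum_sV_s(h^{s,1}).
$$
In both examples, each $V_{s^t}(h)$ is continuous and monotone in $U(h)$. Given $h_0$, it is a strictly increasing function of the continuation values. So all the hypotheses hold. If the conclusion held at $t=0$ in the first example, or at $t=1$ in the second, the geometric mean would be translation invariant on a cube, which is false. By Lemma \ref{unique}, no other affine choice of $U$ changes this.
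\end{proof}

\subsection*{Proof of Proposition \ref{pisot}}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is immediate.

\medskip\noindent$[(iii)\Rightarrow(iv)]$. For integer coefficients this is due to \citet{drobot}. The set $\Lambda$ is symmetric and contains $0$. If $k\in\Lambda$ is a sum of $n$ terms and $\lambda\in\Lambda$, then $k+\beta^{-j}\lambda\in\Lambda$ for all $j\geq n$. Given $\varepsilon>0$, choose $\lambda\in\Lambda\cap(0,\beta^n\varepsilon)$, and then $j\geq n$ with $\beta^{-j}\lambda\in[\beta\varepsilon,\varepsilon)$. So from any point of $\Lambda$ we can advance within $\Lambda$ by a step in $[\beta\varepsilon,\varepsilon)$. Density follows.

\medskip\noindent$[(iv)\Rightarrow(i)]$. Lemma \ref{prefix} gives \eqref{niv} for $k\in\Lambda$. Approximating from above gives it for all real $k$. Define $I_0$ by \eqref{ext}.

\medskip\noindent$[(ii)\Rightarrow(iii)]$. Normalize $K=[0,1]$, and suppose that $\Lambda\cap(-2\eta,2\eta)=\{0\}$ for some $\eta\in(0,1/2)$. Label two shocks $1$ and $2$, and choose $\varepsilon\in(0,1/2)$ with $\beta(1+2\varepsilon)<1$. On $K^S$, define
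$$
I_{+1}(\xi)=\frac{\xi_1+\xi_2}{2}-\varepsilon\psi(\xi),\qquad\psi(\xi)=(\xi_1-1+\eta)^+(\eta-\xi_2)^+.
$$
The slopes of $I_{+1}$ in $\xi_1$ and in $\xi_2$ lie in $[\frac12-\varepsilon,\frac12+\varepsilon]$, and $\psi$ vanishes on constants. So $I_{+1}$ is a certainty equivalent.

It satisfies \eqref{niv} for $k\in\Lambda$. This is clear if $k=0$ or $\psi(\xi)=0$. Otherwise, $\xi+k\geq\zeta$ gives $k\geq-\xi_2>-\eta$, so $k\geq2\eta$. Then $\xi_1+k-\zeta_1\geq\eta$, and
$$
I_{+1}(\xi)+k-I_{+1}(\zeta)\geq\eta/2-\varepsilon\eta^2>0.
$$

By the contraction principle, $V(h)=u(h_0)+\beta I_{+1}(V\circ h^1)$ has a continuous solution $V:\HH\to K$. It extends $U$, and the preference it represents satisfies WO, C, S, and SIDC. To prove M, put
$$
\theta=\sup\big\{(V(g)-V(h)-k)^+:h,g\in\HH,\ k\in\Lambda,\ U(h)+k\geq U(g)\big\}\leq2.
$$
For any such $h$, $g$, and $k$, the number $k'=(k+u(h_0)-u(g_0))/\beta$ belongs to $\Lambda$, and $U(h^{s,1})+k'\geq U(g^{s,1})$ for all $s$. Hence $k'\geq-1$, and $\xi=V\circ h^1$ and $\zeta=V\circ g^1$ satisfy $\xi+k'+\theta\geq\zeta$. In each coordinate, we can raise $\xi$ and lower $\zeta$ within $K$, by at most $\theta$ in total, to obtain $\xi'+k'\geq\zeta'$. By \eqref{niv} and the bounds on the slopes,
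$$
V(g)-V(h)-k=\beta\big(I_{+1}(\zeta)-I_{+1}(\xi)-k'\big)\leq\beta(1+2\varepsilon)\theta.
$$
So $\theta=0$. Taking $k=0$ gives M.

If (ii) held, uniqueness in Lemma \ref{prefix} would give $V=I_0\circ U$ with $I_0$ translation invariant. Then $I_{+1}(\xi)=I_0(\beta\hat\xi)/\beta$ would commute with translations within $K^S$. But $\psi$ is zero at $(1-\eta,0,\ldots,0)$ and becomes positive when $\eta/2$ is added to every coordinate. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alper(1987)]{alper} Alper, T. M. (1987). A classification of all order-preserving homeomorphism groups of the reals that satisfy finite uniqueness. \textit{Journal of Mathematical Psychology}, 31, 135--154.

\bibitem[Bommier et al.(2017)]{bkl17} Bommier, A., Kochov, A., and Le Grand, F. (2017). On monotone recursive preferences. \textit{Econometrica}, 85, 1433--1466.

\bibitem[Bommier et al.(2019)]{bkl19} Bommier, A., Kochov, A., and Le Grand, F. (2019). Ambiguity and endogenous discounting. \textit{Journal of Mathematical Economics}, 83, 48--62.

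\bibitem[Chambers(2007)]{chambers} Chambers, C. P. (2007). Ordinal aggregation and quantiles. \textit{Journal of Economic Theory}, 137, 416--431.

\bibitem[de Castro and Galvao(2019)]{dcg} de Castro, L. and Galvao, A. F. (2019). Dynamic quantile models of rational behavior. \textit{Econometrica}, 87, 1893--1939.

\bibitem[Debreu(1964)]{debreu} Debreu, G. (1964). Continuity properties of Paretian utility. \textit{International Economic Review}, 5, 285--293.

\bibitem[Drobot(1973)]{drobot} Drobot, V. (1973). On sums of powers of a number. \textit{American Mathematical Monthly}, 80, 42--44.

\bibitem[Epstein(1983)]{epstein} Epstein, L. G. (1983). Stationary cardinal utility and optimal growth under uncertainty. \textit{Journal of Economic Theory}, 31, 133--152.

\bibitem[Epstein and Schneider(2003a)]{esiid} Epstein, L. G. and Schneider, M. (2003a). IID: independently and indistinguishably distributed. \textit{Journal of Economic Theory}, 113, 32--50.

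\bibitem[Epstein and Schneider(2003b)]{esrec} Epstein, L. G. and Schneider, M. (2003b). Recursive multiple-priors. \textit{Journal of Economic Theory}, 113, 1--31.

\bibitem[Feng(2016)]{feng} Feng, D.-J. (2016). On the topology of polynomials with bounded integer coefficients. \textit{Journal of the European Mathematical Society}, 18, 181--193. Numbering as in arXiv:1109.1407.

\bibitem[Grant and Polak(2013)]{gp} Grant, S. and Polak, B. (2013). Mean-dispersion preferences and constant absolute uncertainty aversion. \textit{Journal of Economic Theory}, 148, 1361--1398.

\bibitem[Heath(1996)]{heath} Heath, J. W. (1996). Each locally one-to-one map from a continuum onto a tree-like continuum is a homeomorphism. \textit{Proceedings of the American Mathematical Society}, 124, 2571--2573.

\bibitem[Herstein and Milnor(1953)]{hm} Herstein, I. N. and Milnor, J. (1953). An axiomatic approach to measurable utility. \textit{Econometrica}, 21, 291--297.

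\bibitem[Kochov(2015)]{kochov} Kochov, A. (2015). Time and no lotteries: an axiomatization of maxmin expected utility. \textit{Econometrica}, 83, 239--262.

\bibitem[Koopmans(1960)]{koopmans} Koopmans, T. C. (1960). Stationary ordinal utility and impatience. \textit{Econometrica}, 28, 287--309.

\bibitem[Marinacci et al.(2023)]{mps} Marinacci, M., Principi, G., and Stanca, L. (2023). Recursive preferences and ambiguity attitudes. arXiv:2304.06830, revised version.

\bibitem[Narens(1981)]{narens} Narens, L. (1981). On the scales of measurement. \textit{Journal of Mathematical Psychology}, 24, 249--275.

\bibitem[Patterson(1976)]{patterson} Patterson, S. J. (1976). The limit set of a Fuchsian group. \textit{Acta Mathematica}, 136, 241--273.

\bibitem[Strzalecki(2013)]{strz} Strzalecki, T. (2013). Temporal resolution of uncertainty and recursive models of ambiguity aversion. \textit{Econometrica}, 81, 1039--1074.

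\bibitem[Uzawa(1968)]{uzawa} Uzawa, H. (1968). Time preference, the consumption function, and optimum asset holdings. In J. N. Wolfe (ed.), \textit{Value, Capital and Growth}. Edinburgh University Press.

\end{thebibliography}
\end{document}
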